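\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\R}{\mathbb R}

\begin{document}

\title{The enclosure method for a sound-soft obstacle and bistatic data:
a short proof by comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ikehata's enclosure method recovers geometric information on a sound-soft
obstacle from one wave, emitted from a ball and recorded on another ball for a
finite time. It rests on two formulae for an indicator function. The first gives
the length of the shortest path which joins the centres of the balls by way of
the obstacle. The second gives the leading coefficient in terms of curvatures.
We prove both by the maximum principle. The first follows from comparison with
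two explicit radial functions, and needs no condition on the convex hull of the
balls. The second follows from one more comparison, with a double-layer
potential. It holds for $C^2$ obstacles without the admissibility condition of
the original theorem.

\noindent
AMS: 35R30, 35L05, 35J05, 35B50
\end{abstract}

\section{Introduction}

This paper gives short, self-contained proofs of the two main formulae of
Ikehata \cite{I}, on inverse obstacle scattering with {\it bistatic data} over
a {\it finite time interval}.

We begin with the setting. The obstacle $D\subset\R^3$ is a nonempty bounded
open set with $C^2$ boundary and connected exterior
$\Omega=\R^3\setminus\overline D$. Its outward unit normal is $\nu$. Let $B$ and
$B'$ be open balls with centres $p,p'$ and radii $\eta,\eta'$, whose closures lie
in $\Omega$. They may overlap. Put $f=\chi_B$ and $g=\chi_{B'}$. For a fixed
$0<T<\infty$, let
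$u\in C([0,T];H^1_0(\Omega))\cap C^1([0,T];L^2(\Omega))$ be the weak solution of
\begin{equation}\label{wave}
\begin{cases}
\partial_t^2u-\Delta u=0&\text{in }\Omega\times\,]0,T[,\\
u=0&\text{on }\partial D\times\,]0,T[,\\
u(\cdot,0)=0,\quad \partial_tu(\cdot,0)=f&\text{in }\Omega.
\end{cases}
\end{equation}

\medskip
\noindent{\bf Inverse Problem.} What do the values of $u$ on
$B'\times\,]0,T[$ reveal about the position and the shape of $D$?
\medskip

The answers of \cite{I} are reviewed in \cite{I15,I20}. For the back-scattering
case $B=B'$, see also \cite{I13,KK}. We know of no other proof of either formula
for separated balls.

\subsection{The first reflection distance}

For $\tau>0$ and $h=f,g$ put
\[
G(x,y)=\frac{e^{-\tau|x-y|}}{4\pi|x-y|},\quad
v_h(x)=\int_{\R^3}G(x,y)h(y)\,dy,\quad
w_f(x)=\int_0^Te^{-\tau t}u(x,t)\,dt.
\]
The data determine the {\it indicator function}
\[
I(\tau)=\int_Bv_g\,dx-\int_{B'}w_f\,dx.
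\]
Write $\phi(x;y,y')=|x-y|+|x-y'|$ and $\phi(x)=\phi(x;p,p')$, and set
\[
c=\min_{x\in\partial D}\phi(x),\qquad
\ell=\min_{x\in\partial D,\ y\in\partial B,\ y'\in\partial B'}\phi(x;y,y').
\]
A point $x\in\partial D$ is at distance $|x-p|-\eta$ from $\partial B$ and
$|x-p'|-\eta'$ from $\partial B'$. Hence $\ell=c-\eta-\eta'$.

\begin{theorem}\label{T1}
Let $T>\ell$. There are positive constants $C$ and $\tau_0$ such that
\begin{equation}\label{twosided}
C^{-1}\tau^{-5}\le e^{\tau\ell}I(\tau)\le C\tau^{-3}\qquad(\tau\ge\tau_0).
\end{equation}
In particular, $I(\tau)>0$ for $\tau\ge\tau_0$, and
\[
\lim_{\tau\to\infty}\frac1\tau\log I(\tau)=-\ell.
\]
\end{theorem}

This contains \cite[Theorem 1.1]{I}, where it is also assumed that the convex
hull of $\overline B\cup\overline{B'}$ misses $\partial D$.

The proof in \cite{I} splits $I(\tau)$ into two energy integrals. For the upper
bound it uses trace estimates. For the lower bound it passes to a ball inscribed
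in $D$, fixes the sign of one integral by the maximum principle and a reflection
argument of Lax and Phillips \cite{LP}, and estimates the other by asymptotic
expansion.

We need neither integral. The mean value formula reduces $I(\tau)$ to the value
at $p'$ of one solution of $(\Delta-\tau^2)U=0$. This value is bounded above by a
radial solution centred at $p'$, and below by a point source placed inside $D$.
Such barriers are familiar from Varadhan's formula \cite{V}, which recovers the
distance to the boundary from the solution with constant boundary values; see
also \cite{BM}. The observation made here is that they still match when the
boundary values are $G(\cdot,p)$. The reduction to a stationary problem is that
of \cite{I}, and the mean value formula is used to evaluate $v_f$ in \cite{I15}.

\subsection{The leading term}

Suppose that the segment $[p,p']$ misses $\partial D$. Then $c>|p-p'|$, and
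$E=\{x\mid\phi(x)=c\}$ is a spheroid with foci $p,p'$. It is tangent to
$\partial D$ at each point of the {\it first reflector}
$\Lambda=E\cap\partial D$.

For $q\in\Lambda$, let $S_q(E)$ and $S_q(\partial D)$ be the shape operators
with respect to $\nu_q$. The sign convention is that of \cite{I}: if a surface is
the graph $\sigma\mapsto q+\sigma+h(\sigma)\nu_q$ over its tangent plane, then
its shape operator is $\nabla^2h(0)$.

\begin{theorem}\label{T2}
Let $T>\ell$ and $[p,p']\cap\partial D=\emptyset$. Suppose that $\Lambda$ is
finite and that $\det(S_q(E)-S_q(\partial D))>0$ for every $q\in\Lambda$. Then
\begin{equation}\label{lead}
\lim_{\tau\to\infty}\tau^4e^{\tau\ell}I(\tau)
=\frac\pi2\sum_{q\in\Lambda}\frac{\eta}{|q-p|}\,\frac{\eta'}{|q-p'|}\,
\frac1{\sqrt{\det(S_q(E)-S_q(\partial D))}}.
\end{equation}
\end{theorem}

This contains \cite[Theorem 1.3]{I}, which has three further hypotheses:
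\begin{itemize}
\item the convex hull of $\overline B\cup\overline{B'}$ misses $\overline D$;
\item $\partial D$ is of class $C^3$;
\item $D$ is {\it admissible}. This is a pointwise bound on the reflected field
near $\partial D$, verified in \cite{I} for convex obstacles. The Appendix shows
that it can fail for a union of two balls.
\end{itemize}

To prove Theorem \ref{T2} we compare the reflected field with its classical
Kirchhoff approximation, which is the first term of the multiple reflection
expansion \cite{BB}. Layer potentials were used in the enclosure method by
Ikehata and Kawashita \cite{IK}, who estimate the iterated boundary kernels for a
heat equation and a strictly convex cavity. Our Lemma \ref{path} is of the same
kind as their estimates for broken paths. For back-scattering, M.~and
W.~Kawashita \cite{KK} find the leading term from an asymptotic solution when the
boundary is $C^4$. Here the maximum principle carries the error from $\partial D$
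directly to $p'$, so nothing has to be iterated and no asymptotic solution has
to be built.

The paper is arranged as follows. Section 2 contains the reduction and the upper
bound, and Section 3 completes the proof of Theorem \ref{T1}. Theorem \ref{T2} is
proved in Section 4. Section 5 collects some consequences and questions. No
result of \cite{I} is used.

\section{The upper bound}

From now on $\tau\ge1$, and $C$ denotes positive constants independent of $\tau$
and of the variable points $x,y$. A {\it solution} is a $C^2$ function $h$ with
$(\Delta-\tau^2)h=0$. We use two elementary facts.

\medskip
\noindent{\it Maximum principle.} Let $h\in C(\overline\Omega)$ be a solution in
$\Omega$ with $h\ge0$ on $\partial D$ and $\liminf_{|x|\to\infty}h(x)\ge0$. Then
$h\ge0$ in $\Omega$. Otherwise $h$ would have a negative minimum in $\Omega$, and
there $0\le\Delta h=\tau^2h<0$.

\medskip
\noindent{\it Mean value formula.} Let $h$ be a solution near the closed ball
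$|x-a|\le\rho$. Its mean $M(r)$ over the sphere $|x-a|=r$ satisfies
$(rM)''=\tau^2rM$, so $M(r)=h(a)\sinh(\tau r)/(\tau r)$. Integration gives
\begin{equation}\label{mean}
\int_{|x-a|<\rho}h\,dx=m(\rho)h(a),\qquad
m(\rho)=\frac{4\pi}{\tau^3}(\tau\rho\cosh\tau\rho-\sinh\tau\rho).
\end{equation}
In particular $v_f=m(\eta)G(\cdot,p)$ outside $\overline B$. As $\tau\to\infty$,
\begin{equation}\label{mm}
m(\eta)m(\eta')=4\pi^2\eta\eta'\,\tau^{-4}e^{\tau(\eta+\eta')}(1+O(\tau^{-1})).
\end{equation}

Let $w_0\in H^1_0(\Omega)$ be the weak solution of $(\Delta-\tau^2)w_0+f=0$, and
define the {\it reflected field}
\[
U=\frac{v_f-w_0}{m(\eta)}.
\]
Since $\partial D$ is compact and $C^2$, elliptic regularity
\cite[Theorem 9.25]{Br} gives $w_0\in H^2(\Omega)$. Thus $U\in H^2(\Omega)$, and
by the Sobolev embedding $U$ is continuous on $\overline\Omega$ and tends to $0$
at infinity. It is a solution in $\Omega$, and
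\[
U=G(\cdot,p)\quad\text{on }\partial D.
\]

\begin{proposition}\label{reduction}
As $\tau\to\infty$,
\[
I(\tau)=m(\eta)m(\eta')\,U(p')+O(\tau^{-1}e^{-\tau T}).
\]
\end{proposition}

\begin{proof}
Integrating \eqref{wave} by parts in $t$, we find that
$Z=w_f-w_0\in H^1_0(\Omega)$ satisfies
\[
(\Delta-\tau^2)Z=e^{-\tau T}F,\qquad F=\partial_tu(\cdot,T)+\tau u(\cdot,T).
\]
Testing with $Z$ gives
$\tau^2\|Z\|_{L^2}\le e^{-\tau T}\|F\|_{L^2}\le C\tau e^{-\tau T}$.
The symmetry of $G$ gives $\int_Bv_g\,dx=\int_{B'}v_f\,dx$. Therefore
\[
I(\tau)=m(\eta)\int_{B'}U\,dx-\int_{B'}Z\,dx,
\]
and it remains to apply \eqref{mean} to $U$.
\end{proof}

Our upper barrier is
\[
\Psi(x)=\frac{\sinh(\tau|x-p'|)}{\tau|x-p'|}.
\]
It is a positive solution in $\R^3$, and $\Psi(p')=1$. On $\partial D$ the
distances to $p$ and $p'$ lie between positive constants. There we have
$G(x,p)\le Ce^{-\tau|x-p|}$ and $e^{\tau|x-p'|}\le C\tau\Psi(x)$, so that
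\begin{equation}\label{barrier}
U(x)\le C\tau e^{-\tau\phi(x)}\Psi(x)\qquad(x\in\partial D).
\end{equation}
Since $\phi\ge c$ on $\partial D$, the maximum principle applies to
$C\tau e^{-\tau c}\Psi-U$. At $p'$ it gives
\begin{equation}\label{upper}
U(p')\le C\tau e^{-\tau c}.
\end{equation}

\section{The lower bound}

Let $R$ be an upper bound for $|x-p|$ and $|x-p'|$ on $\overline D$, and let
$d(z)$ be the distance from $z$ to $\partial D$.

\begin{lemma}\label{source}
For every $z\in D$ and $x\in\overline\Omega$,
\[
U(x)\ge\frac{d(z)}R\,e^{-\tau|z-p|}\,G(x,z).
\]
\end{lemma}

\begin{proof}
For $x\in\partial D$ this follows from $U(x)=G(x,p)$ and the inequalities
\[
|x-p|\le|x-z|+|z-p|,\qquad |x-p|\le R,\qquad |x-z|\ge d(z).
\]
Both sides are solutions in $\Omega$ which tend to $0$ at infinity, so the
maximum principle applies.
\end{proof}

Choose $q\in\partial D$ with $\phi(q)=c$, and put $z=q-\tau^{-1}\nu_q$. As
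$\partial D$ is $C^2$, for large $\tau$ we have $z\in D$ and $d(z)=\tau^{-1}$.
Also $\phi(z)\le c+2\tau^{-1}$. Taking $x=p'$ in Lemma \ref{source}, we obtain
\begin{equation}\label{lower}
U(p')\ge\frac{d(z)}{4\pi R^2}\,e^{-\tau\phi(z)}
\ge\frac{e^{-2}}{4\pi R^2}\,\tau^{-1}e^{-\tau c}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $\varepsilon=T-\ell>0$. Proposition \ref{reduction} and \eqref{mm} give
\begin{equation}\label{master}
\tau^4e^{\tau\ell}I(\tau)
=4\pi^2\eta\eta'\,(1+O(\tau^{-1}))\,e^{\tau c}U(p')+O(\tau^3e^{-\varepsilon\tau}).
\end{equation}
By \eqref{upper} and \eqref{lower}, $e^{\tau c}U(p')$ lies between
$C^{-1}\tau^{-1}$ and $C\tau$ for large $\tau$. This proves \eqref{twosided}.
\end{proof}

\section{The leading term of the indicator function}

In this section $[p,p']\cap\partial D=\emptyset$. By \eqref{master}, we have to
find the limit of $e^{\tau c}U(p')$. We compare $U$ with the double-layer
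potential
\[
W(x)=2\int_{\partial D}\partial_{\nu_y}G(x,y)\,G(y,p)\,dS_y\qquad(x\in\Omega),
\]
whose kernel is
\begin{equation}\label{kernel}
\partial_{\nu_y}G(x,y)
=\Big(\tau+\frac1r\Big)\frac{(x-y)\cdot\nu_y}{4\pi r^2}\,e^{-\tau r},
\qquad r=|x-y|.
\end{equation}

\begin{proposition}\label{kirchhoff}
As $\tau\to\infty$, we have $W(p')=(1+O(\tau^{-1}))\,U(p')$.
\end{proposition}

This proposition requires neither the finiteness of $\Lambda$ nor the condition
on the determinant.

\subsection{Proof of Proposition \ref{kirchhoff}}

We first record the law of reflection. The set $\{\phi<c\}$ is convex, contains
$p$ and misses $\partial D$, so it lies in $\Omega$. For $q\in\Lambda$ put
\[
A=\frac{q-p}{|q-p|},\qquad A'=\frac{q-p'}{|q-p'|},\qquad \kappa=|A+A'|.
\]
Here $\kappa>0$, because $q\notin[p,p']$. The vector $\nabla\phi(q)=A+A'$ is
normal to $\partial D$, since $q$ minimizes $\phi$ on $\partial D$. Its negative
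points into $\{\phi<c\}\subset\Omega$. Together with $(A-A')\cdot(A+A')=0$, this
gives
\begin{equation}\label{snell}
\nabla\phi(q)=-\kappa\nu_q,\qquad A\cdot\nu_q=A'\cdot\nu_q=-\kappa/2.
\end{equation}

\begin{lemma}\label{path}
There are $\theta,\delta>0$ such that, for all $x,y\in\partial D$ with
$\phi(x)\le c+\delta$,
\[
|x-y|+|y-p|-|x-p|\ge\theta|x-y|.
\]
\end{lemma}

\begin{proof}
If not, there are $x_n,y_n\in\partial D$ with $\phi(x_n)\to c$ and
\begin{equation}\label{contra}
|x_n-p|-|y_n-p|>(1-1/n)|x_n-y_n|.
\end{equation}
Passing to a subsequence, we may assume that $x_n\to q\in\Lambda$ and
$y_n\to y\in\partial D$.

Suppose that $y\ne q$. Then $|q-p|=|q-y|+|y-p|$, so $y$ lies on the segment
$[p,q]$. Since $\phi$ is convex and $\phi(p)<c=\phi(q)$, we get $\phi(y)<c$. This
is impossible on $\partial D$.

Suppose that $y=q$. The left side of \eqref{contra} is at most
$(x_n-y_n)\cdot(x_n-p)/|x_n-p|$. Hence the unit chords $(x_n-y_n)/|x_n-y_n|$
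converge to $A$. Their endpoints both tend to $q$, so $A$ is tangent to
$\partial D$ at $q$. This contradicts \eqref{snell}.
\end{proof}

The function $W$ is a solution in $\Omega$ and tends to $0$ at infinity. We use
the classical jump relation for a continuous density on a $C^2$ surface
(\cite[Theorem 2.13]{CK}, with wave number $i\tau$). It states that $W$ extends
continuously to $\overline\Omega$, with
\[
W(x)=G(x,p)+2\int_{\partial D}\partial_{\nu_y}G(x,y)\,G(y,p)\,dS_y
\qquad(x\in\partial D).
\]
On a compact $C^2$ surface, $|(x-y)\cdot\nu_y|\le Cr^2$. Thus \eqref{kernel}
gives, for $x\in\partial D$,
\begin{equation}\label{defect}
|W(x)-U(x)|\le C\,U(x)\int_{\partial D}\Big(\tau+\frac1r\Big)
e^{-\tau(r+|y-p|-|x-p|)}\,dS_y.
\end{equation}
To estimate this integral, note that
\begin{equation}\label{surface}
\int_{\partial D}\frac{e^{-\lambda r}}r\,dS_y\le\frac C\lambda
\qquad(\lambda>0,\ x\in\partial D).
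\end{equation}
Indeed, $\partial D$ is covered by finitely many graphs of bounded slope, and
projection onto a plane does not increase $r$. So each graph contributes at most
$C\int_{\R^2}|\sigma|^{-1}e^{-\lambda|\sigma|}d\sigma=2\pi C/\lambda$.

There are now two cases.
\begin{itemize}
\item Let $\phi(x)\le c+\delta$. By Lemma \ref{path} the integrand in
\eqref{defect} is at most
$r^{-1}(1+\tau r)e^{-\theta\tau r}\le Cr^{-1}e^{-\theta\tau r/2}$.
By \eqref{surface} the integral is at most $C\tau^{-1}$.
\item Let $\phi(x)>c+\delta$. By the triangle inequality the exponential in
\eqref{defect} is at most $1$, so the integral is at most $C\tau$. By
\eqref{barrier}, $U(x)\le C\tau e^{-\tau(c+\delta)}\Psi(x)$.
\end{itemize}
It follows that on all of $\partial D$,
\begin{equation}\label{comparison}
\pm(W-U)\le C\tau^{-1}U+C\tau^2e^{-\tau(c+\delta)}\Psi.
\end{equation}
Both sides are solutions in $\Omega$, so the maximum principle extends
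\eqref{comparison} to $\Omega$. At $p'$ we have $\Psi=1$, and \eqref{lower} shows
that the last term is $O(\tau^3e^{-\tau\delta})U(p')$. This proves Proposition
\ref{kirchhoff}.\qed

\subsection{Proof of Theorem \ref{T2}}

By \eqref{kernel},
\begin{equation}\label{laplace}
e^{\tau c}W(p')=\frac\tau{8\pi^2}\int_{\partial D}
\frac{(p'-y)\cdot\nu_y}{|y-p|\,|y-p'|^2}
\Big(1+\frac1{\tau|y-p'|}\Big)e^{-\tau(\phi(y)-c)}\,dS_y.
\end{equation}
We apply Laplace's method. The part of $\partial D$ outside any neighbourhood of
$\Lambda$ makes an exponentially small contribution.

Fix $q\in\Lambda$ and put $Q=S_q(E)-S_q(\partial D)$. Near $q$, write
$\partial D$ and $E$ as graphs over their common tangent plane:
\[
y(\sigma)=q+\sigma+h_D(\sigma)\nu_q,\qquad
y_E(\sigma)=q+\sigma+h_E(\sigma)\nu_q.
\]
We have $\phi(y_E(\sigma))=c$. The mean value theorem on the segment from
$y_E(\sigma)$ to $y(\sigma)$, together with \eqref{snell}, gives
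\[
\phi(y(\sigma))-c=(\kappa+o(1))\,(h_E(\sigma)-h_D(\sigma))
=\frac\kappa2\,Q\sigma\cdot\sigma+o(|\sigma|^2).
\]
The left side is nonnegative, so $Q\ge0$. As $\det Q>0$, $Q$ is positive
definite, and $\phi(y(\sigma))-c\ge|\sigma|^2/C$ on a small disc.

On this disc substitute $\sigma=\xi/\sqrt\tau$ in \eqref{laplace}. By
\eqref{snell}, $(p'-q)\cdot\nu_q=\kappa|q-p'|/2$. Dominated convergence shows
that the contribution of the disc tends to
\[
\frac1{8\pi^2}\,\frac{\kappa}{2|q-p|\,|q-p'|}
\int_{\R^2}e^{-\kappa Q\xi\cdot\xi/2}\,d\xi
=\frac1{8\pi|q-p|\,|q-p'|\sqrt{\det Q}}.
\]
The sum of these numbers over $q\in\Lambda$ is the limit of $e^{\tau c}W(p')$. By
Proposition \ref{kirchhoff} it is also the limit of $e^{\tau c}U(p')$.
Substitution in \eqref{master} gives \eqref{lead}.\qed

\section{Summary and further questions}

Both formulae of \cite{I} concern the single number $U(p')$. Comparison with
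$\Psi$ and $G(\cdot,z)$ gives its exponential rate, and comparison with $W$ gives
its leading term. We close with three remarks.

\begin{itemize}
\item Theorem \ref{T1} allows $B'$ to lie in the shadow of $D$, a configuration
asked about in \cite[Section 6]{I}. We have $c=|p-p'|$ exactly when $[p,p']$
meets $\overline D$. So for $T>\ell$ the data decide whether the obstacle blocks
the line of sight. If it does, the exponential rate says nothing more about $D$,
and other information must be sought in finer terms.

\item The recovery of the Gauss curvature in \cite[Theorem 1.4]{I} uses
admissibility and $C^3$ regularity only through \eqref{lead}. By Theorem
\ref{T2}, both assumptions can be dropped there.

\item Our comparisons depend on the Dirichlet condition. We have not treated
sound-hard obstacles or the Maxwell system, and it would be interesting to have
equally short arguments for them.
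\end{itemize}

\section{Appendix: an obstacle which is not admissible}

For $y\in D$ near $\partial D$, let $y^r$ be the mirror image of $y$ in the
nearest boundary point. In our notation, $D$ is admissible in the sense of
\cite[Definition 1.2]{I} if
\begin{equation}\label{adm}
m(\eta)\,|U(y^r)|\le C\int_Be^{-\tau|y-x|}\,dx
\end{equation}
for all $y\in D$ sufficiently near $\partial D$ and all large $\tau$. The right
side is at most $Cv_f(y)\le Cm(\eta)e^{-\tau|y-p|}$.

Let $D$ consist of two balls with disjoint closures, whose centres lie on a
half-line issuing from $p$. Let $z$ be the centre of the nearer ball. Take $y$ on
the half-line, just inside the side of the farther ball which faces $p$. Then
$z\in[p,y^r]$, so Lemma \ref{source} gives
$U(y^r)\ge C^{-1}e^{-\tau|y^r-p|}$. Since $|y^r-p|<|y-p|$, the bound \eqref{adm}
fails as $\tau\to\infty$. Theorem \ref{T2} nevertheless applies to this obstacle,
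for instance with $p'=p$.

\end{document}
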